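\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{de}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Om}{\Omega}
\newcommand{\Oms}{\overline{\Omega}}
\newcommand{\lam}{\lambda}
\newcommand{\lams}{\overline{\lambda}}
\newcommand{\xs}{\overline{x}}
\newcommand{\zs}{\overline{z}}
\newcommand{\di}{\Delta_\infty}
\newcommand{\ep}{\epsilon}
\newcommand{\vp}{\varphi}

\title[The Neumann eigenvalue of the $\infty$-Laplacian in rough domains]
{The principal Neumann eigenvalue of the $\infty$-Laplacian
without boundary regularity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We prove that the $\infty$-Laplacian with lower order terms has a principal
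Neumann eigenvalue, with a positive eigenfunction and the maximum principle
below it, in domains which are merely totally bounded for their geodesic
distance. The drift must satisfy a compatibility condition, which is automatic
for gradient drifts and in wide classes of domains. Neither assumption can be
dropped. For viscosity solutions in the usual sense, our results lower the known
requirement on the boundary from $C^2$ to $C^{1,\alpha}$, $\alpha>1/2$. We also
show that the principal eigenvalue need not be simple, even for smooth data.
\end{abstract}
\maketitle

\section{Introduction}
The subject of this paper is the Neumann problem
\begin{equation}\label{P}
\begin{cases}
\di u+b(x)\cdot Du+(c(x)+\lam)u=g(x)&\text{in }\Om,\\
\frac{\partial u}{\partial n}=0&\text{on }\partial\Om,
\end{cases}
\end{equation}
in a bounded domain $\Om\subset\R^N$ which is not assumed to be smooth. Here
$b$, $c$, $g$ are continuous, $\lam\in\R$, and
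$\di u=|Du|^{-2}\langle D^2u\,Du,Du\rangle$. We write $Lu=\di u+b\cdot Du$.

Berestycki, Nirenberg and Varadhan \cite{bnv} based the theory of the principal
eigenvalue of linear operators on positive supersolutions. Their approach was
carried over to singular fully nonlinear operators by Birindelli and Demengel
\cite{bd}, and to the Dirichlet problem for $\di$ by Juutinen \cite{j}; see
\cite{bv} for gradient terms and for the whole space. For \eqref{P} it leads to
the number
\begin{equation}\label{lams}
\lams:=\sup\{\lam\in\R\;|\;\eqref{P}\text{ with }g=0
\text{ has a positive supersolution}\}.
\end{equation}
Patrizi \cite{p} proved that, if $\Om$ is of class $C^2$, then the maximum
principle holds for $\lam<\lams$, problem \eqref{P} is solvable for these $\lam$,
and $\lams$ has a positive eigenfunction. Her test functions involve two
derivatives of the distance from the boundary and the radius of the exterior
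spheres.

To our knowledge this hypothesis has not been weakened. The closest results in
less regular domains concern equations with no drift vector and no zero order
term. Armstrong, Smart and Somersille \cite{ass} treat a mixed problem for
$\di u+\beta|Du|$ in convex $C^1$ domains. Antunovi\'c, Peres, Sheffield and
Somersille \cite{apss} study tug-of-war without terminal set on compact length
spaces. They solve the Neumann problem for $\di u=g+\mathrm{const}$ in $C^1$
domains, and prove that the constant is unique in convex ones. Liu and Mitsuishi
\cite{lm} study in geodesic spaces a different eigenvalue problem, namely the
Dirichlet problem for $\min\{|Du|-\lam u,-\di u\}=0$.

We only assume that $\Om$ is totally bounded for its geodesic distance $d$. This
allows corners, cusps, cracks and fractal boundaries. Since there may be no normal
vector, we test solutions with geodesic cones (Definition \ref{def}). On the drift
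we impose condition (A2) of Section 2. It holds \emph{in every domain} if $b$ is a
gradient, in particular if $b=0$. It holds \emph{for every continuous $b$} in
$C^1$ domains, convex domains, Lipschitz domains with constant less than one,
polygons and the von Koch snowflake. Our main result, contained in Theorems
\ref{MP}, \ref{eigen} and \ref{solv}, is that under these assumptions
\begin{itemize}
\item the maximum principle holds if and only if $\lam<\lams$;
\item \eqref{P} is solvable for every $g$ when $\lam<\lams$;
\item $\lams$ is the least eigenvalue and the only one with a positive
eigenfunction $\phi$. Moreover, whatever the domain and the dimension,
\begin{equation}\label{loglip}
|\log\phi(x)-\log\phi(y)|\le\tfrac12\Big(|b|_\infty+
\sqrt{|b|_\infty^2+4\operatorname{osc}c}\,\Big)\,d(x,y).
\end{equation}
\end{itemize}
Examples show that neither of the two assumptions can be omitted.

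This theory contains the elliptic eigenvalue theory of \cite{p}. Indeed, our sub
and supersolutions are exactly the viscosity ones if $\Om$ is of class
$C^{1,\alpha}$ with $\alpha>1/2$, or convex and $C^1$ (Theorem \ref{equiv}). In a
general domain, $\lams$ is the limit of the eigenvalues of smooth subdomains which
approximate $\Om$ as a metric space (Theorem \ref{approx}).

In the linear theory of \cite{bnv} the principal eigenvalue is also simple. This
is false for \eqref{P}. In every dimension $N\ge2$ we find a smooth domain and a
smooth $c$, with $b=0$, for which $\lams$ has non-proportional positive
eigenfunctions, and also eigenfunctions which change sign (Theorem
\ref{nonsimple}). Related phenomena are the non-uniqueness for $\di u=g$ in
\cite{pssw} and the dumbbell of Hynd, Smart and Yu \cite{hsy} for the equation
considered in \cite{lm}.

Comparison with cones goes back to \cite{ceg}, and quadratic and exponential cones
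in length spaces were used in \cite{pssw,pps}. We also use the idea of Armstrong
and Smart \cite{as} of comparing maxima and minima over balls. The new difficulty
is the drift, which depends on the direction of the geodesics, while these may turn
abruptly on a rough boundary. We absorb it locally in a conformal factor, and we
show that the error made in changing the factor from point to point has a sign.

We leave two questions open: whether (A2) can be omitted in all Lipschitz domains,
and whether the two notions of solution agree in all $C^1$ domains. The evolution
problem of \cite{p} is not considered.

Section 2 contains the assumptions and the notion of solution, and Section 3 the
Lipschitz and Harnack estimates. The maximum principle is proved in Section 4 and
the existence results in Section 5. Section 6 deals with viscosity solutions, and
Section 7 with the counterexamples.

\section{Assumptions and notion of solution}
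Let $d(x,y)$ be the infimum of the lengths of the paths joining $x$ and $y$ in
$\Om$. We assume:
\begin{itemize}
\item[(A1)] The metric space $(\Om,d)$ is totally bounded.
\end{itemize}
Its completion $X$ is then a compact geodesic space, and the identity extends to a
$1$-Lipschitz map from $X$ onto $\Oms$. In Euclidean expressions, a point of $X$
stands for its image. If $\Om$ is Lipschitz, then $X=\Oms$ and $d$ is equivalent to
the Euclidean distance. Throughout, $b\in C(\Oms;\R^N)$, $c,g\in C(X)$ and
$\beta:=|b|_\infty$.

Let $\Sigma$ be the compact set of boundary points near which $\Om$ is not, in
suitable orthonormal coordinates, the supergraph of a $C^1$ function. For
$x\in\Sigma$, let $K(x)$ be the set of $\eta\in\R^N$ such that
$(\Om\cap V)+\tau\eta\subset\Om$ for some neighborhood $V$ of $x$ and all small
$\tau\ge0$. Note that $0\in K(x)$. Our second assumption, which is not used before
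Section 4, is:
\begin{itemize}
\item[(A2)] For every $\ep>0$ there is $B\in C^1(\R^N)$ such that
$\operatorname{dist}(b(x)-DB(x),K(x))<\ep$ for all $x\in\Sigma$.
\end{itemize}

\begin{prop}
Condition {\rm(A2)} holds in each of the following cases:
\begin{itemize}
\item[(a)] $\Sigma=\emptyset$, or $b$ agrees on $\Sigma$ with the gradient of a
$C^1$ function;
\item[(b)] $\Om$ is star-shaped with respect to a ball;
\item[(c)] $\Om$ is locally the supergraph of a function with Lipschitz constant
$\ell<1$;
\item[(d)] $\Sigma$ contains no non-constant rectifiable curve.
\end{itemize}
\end{prop}
\begin{proof}
Case (a) is clear. In case (b), $K(x)$ contains $y-x$ for each $y$ in the open
ball. If $x_0$ is its center, take $B=k|x-x_0|^2/2$ with $k$ large.

In case (c), let $B_0$ be a standard mollification of the indicator function of
$\Om$, at a scale smaller than the size of the charts. For $x\in\partial\Om$,
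$DB_0(x)$ is an integral of inner normals against a non-negative weight. In a chart
it is therefore a non-zero vector of $\{|\eta'|\le\ell\eta_N\}$, while
$K(x)\supset\{\ell|\eta'|\le\eta_N\}$. Take $B=-kB_0$ with $k$ large.

In case (d), gradients are dense in $C(\Sigma;\R^N)$. Otherwise, by the
Hahn--Banach theorem, $\Sigma$ would carry a non-zero finite divergence free vector
measure. By Smirnov's theorem \cite{s}, such a measure is a superposition of
integrals along rectifiable curves contained in its support. This contradicts (d).
\end{proof}

For $\xi\in\R^N$ let $d_\xi(x,y)$ be the infimum of
$\int_\sigma e^{-\xi\cdot\sigma}ds$ over the paths $\sigma$ joining $x$ and $y$ in
$\Om$. It extends to a geodesic distance on $X$, continuous in $(\xi,x,y)$, and
\begin{equation}\label{dxi}
d_\xi(x,y)=e^{-\xi\cdot x}d(x,y)\big(1+O(d(x,y))\big)
\end{equation}
uniformly for bounded $\xi$. Hence the $d_\xi$-length of a path in $X$ is given by
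the same integral, with $ds$ the arc length for $d$.

A \emph{cone} with vertex $z\in X$ is a function $\vp=\gamma(d_\xi(z,\cdot))$, with
specified $\xi\in\R^N$ and $\gamma\in C^2(\R)$. Given $x\in X$, put $t=d_\xi(z,x)$
and $a=e^{-\xi\cdot x}$. We call $\vp$ \emph{admissible at $x$} if either $t>0$ and
$\gamma'(t)>0$, or $t=0$ and $\gamma'(0)=0<\gamma''(0)$. This is an open condition
on $x$. We set
\[
L^+\vp(x):=a^2\gamma''(t)+a\gamma'(t)\,|b(x)-\xi|.
\]
The reason is that, where $d_\xi(z,\cdot)$ is smooth, its gradient is $ae$ with
$|e|=1$, and $L\vp=a^2\gamma''+a\gamma'(b-\xi)\cdot e$.

\begin{de}\label{def}
An upper semicontinuous function $u:X\to\R$ is a \emph{subsolution} of the Neumann
problem for $Lu+cu=g$ if
\[
L^+\vp(x)+c(x)u(x)\ge g(x)
\]
whenever $\vp$ is a cone admissible at $x\in X$ and $u-\vp$ has a local maximum at
$x$. A function $v$ is a \emph{supersolution} if $-v$ is a subsolution with $-g$ in
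place of $g$. A \emph{solution} is both.
\end{de}

The boundary condition is expressed by testing at all points of $X$, and we no
longer mention it. The number $\lams$ is defined by \eqref{lams}, with
supersolutions positive on $X$. The definition is invariant under multiplication of
$(u,g)$ by positive constants, and the maximum of two subsolutions is a subsolution.
A constant $k$ is a subsolution if and only if $ck\ge g$.

\begin{lem}\label{loc}
Let $u-\vp$ have a local maximum at $\xs$, where $\vp$ is admissible, and let
$\ep>0$. There are an open set $W\ni\xs$ of diameter less than $\ep$ and a cone
$\psi$, admissible on $\overline W$, such that $u(\xs)=\psi(\xs)$, $u<\psi$ on
$\partial W$, and
\[
u\le\psi,\qquad|\psi-u(\xs)|\le\ep,\qquad L^+\psi\le L^+\vp(\xs)+\ep
\qquad\text{on }\overline W.
\]
\end{lem}
\begin{proof}
We may assume $u(\xs)=\vp(\xs)$. Let $t=d_\xi(z,\xs)$ and let $r>0$ be small. If
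$t=0$, put $\rho=d_\xi(z,\cdot)$. If $t>0$, take $z'$ on a $d_\xi$-geodesic from $z$
to $\xs$ with $d_\xi(z',\xs)=2r$, and put $\rho=d_\xi(z',\cdot)-2r$. In both cases
$d_\xi(z,\cdot)\le t+\rho$ and $\rho(\xs)=0$. Take $W=\{|\rho|<r\}$ and
$\psi=\gamma(t+\rho)+r\rho^2$.
\end{proof}

\section{Lipschitz continuity and the Harnack inequality}
The next estimate depends on the domain only through the diameter $R$ of $X$.

\begin{thm}\label{lip}
Every subsolution and every supersolution $u$ of $Lu+cu=g$ is bounded, and
\[
|u(x)-u(z)|\le Re^{\beta R}\big(|g|_\infty+|c|_\infty|u|_\infty\big)\,d(x,z)
\qquad\forall x,z\in X.
\]
\end{thm}
\begin{proof}
Let $u$ be a subsolution. Fix $z\in X$, $R'>R$ and
$F>F_z:=|g|_\infty+|c|_\infty\max\{|u(z)|,|\max u|\}$. Define $\gamma$ by
$\gamma(0)=0$ and $\gamma'(t)=F\int_0^{R'-t}e^{\beta s}ds$. Then $\gamma'>0$ on
$[0,R]$ and $\gamma''+\beta\gamma'=-F$. If $u-\gamma(d(z,\cdot))$ attained its
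maximum at $x\ne z$, we would have $u(x)\ge u(z)$, and hence
$-F\ge g(x)-c(x)u(x)\ge-F_z$, which is false. So the maximum is at $z$, and
\[
u(x)-u(z)\le Re^{\beta R}F_z\,d(x,z)\qquad\forall x,z\in X.
\]
For fixed $x$, this bounds $u(z)$ from below on the neighborhood of $x$ where
$Re^{\beta R}|c|_\infty d(x,z)\le1/2$. By compactness $u$ is bounded, and the
estimate follows.
\end{proof}

In particular, the term $cu$ can always be moved to the right-hand side and
regarded as a given continuous function.

\begin{prop}\label{harnack}
Let $v\ge0$ be a supersolution of $Lv+cv=0$, where $c\ge-k$ and $k\ge0$. Then, with
$\kappa=\frac12(\beta+\sqrt{\beta^2+4k})$,
\[
v(z)\le e^{\kappa d(x,z)}v(x)\qquad\forall x,z\in X.
\]
In particular, either $v\equiv0$ or $v>0$ on $X$.
\end{prop}
\begin{proof}
For $\ep>0$, $w=v+\ep$ is a supersolution of $Lw-kw=0$. Let $\kappa'>\kappa$, and
let the minimum $\theta>0$ of $we^{\kappa'd(z,\cdot)}$ be attained at $x$. If
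$x\ne z$, testing $-w$ with $-\theta e^{-\kappa'd(z,\cdot)}$ gives
$(-\kappa'^2+\beta\kappa'+k)w(x)\ge0$, which is false. Hence $\theta=w(z)$. Let
$\kappa'\to\kappa$ and $\ep\to0$.
\end{proof}

\section{The Maximum Principle and the principal eigenvalue}
In Sections 4--6 we assume (A1) and (A2).

\subsection{Comparison of sub and supersolutions}
All our comparison results follow from the next theorem.

\begin{thm}\label{contact}
Let $f,h\in C(X)$, let $u$ be a subsolution of $Lu=f$ and $v$ a supersolution of
$Lv=h$. Then $f\le h$ at some maximum point of $u-v$.
\end{thm}

For $z\in X$ let $\delta_z:=e^{b(z)\cdot z}d_{b(z)}$. This is the distance with
weight $w_z(y)=e^{-b(z)\cdot(y-z)}$. For a bounded function $u$ and $t\ge0$ put
\[
M_tu(z):=\sup_{\delta_z(z,x)\le t}u(x),\qquad
m_tu(z):=\inf_{\delta_z(z,x)\le t}u(x).
\]
We need two lemmas. The first adapts the basic estimate of \cite{as}.

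\begin{lem}\label{convex}
Let $u$ be a subsolution of $Lu=f$ and let $\ep>0$. There is $t_0>0$ such that
$t\mapsto M_tu(z)-(f(z)-\ep)t^2/2$ is convex on $[0,t_0]$ for every $z\in X$. In
particular, uniformly in $z$,
\begin{equation}\label{three}
M_{2t}u(z)-2M_tu(z)+u(z)\ge t^2f(z)+o(t^2).
\end{equation}
\end{lem}
\begin{proof}
The function $G(t)=M_tu(z)$ is non-decreasing. It is Lipschitz, uniformly in $z$,
since $u$ is Lipschitz and $\delta_z$ is geodesic. It suffices to prove
$\gamma''(t)\ge f(z)-\ep$ whenever $\gamma\in C^2$ touches $G$ from above at
$t\in(0,t_0)$. We have $0\le\gamma'(t)\le C$. Choose $x$ with $\delta_z(z,x)\le t$
and $u(x)=G(t)$, and put $w=w_z(x)$.

If $\gamma'(t)>0$, then $G(s)<G(t)$ for $s<t$, so $\delta_z(z,x)=t$. The cone
$\gamma(\delta_z(z,\cdot))$ touches $u$ from above at $x$, and therefore
\begin{equation}\label{conv1}
w^2\gamma''(t)+w\gamma'(t)|b(x)-b(z)|\ge f(x).
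\end{equation}
If $\gamma'(t)=0$, then $\gamma''(t)\ge0$, because $G$ is non-decreasing. Since
$u\le G(t+\delta_z(x,\cdot))$, for each $\theta>0$ the cone
$\gamma(t+\delta_z(x,\cdot))+\theta\delta_z(x,\cdot)^2$ touches $u$ from above at
its vertex $x$, where it is admissible. Letting $\theta\to0$ we get \eqref{conv1}
again. As $d(x,z)=O(t_0)$ and $w=1+O(t_0)$, the uniform continuity of $b$ and $f$
concludes the proof.
\end{proof}

The second lemma says that an almost geodesic can only bend in certain directions.

\begin{lem}\label{bend}
Consider sequences $t\to0^+$ and $z,z_+,z_-\to\zs$ in $X$ such that
$d(z,z_\pm)\le t+o(t)$ and $d(z_+,z_-)\ge2t+o(t)$. Then
\[
\eta\cdot(z_++z_--2z)\le o(t)
\]
for every $\eta\in K(\zs)$ if $\zs\in\Sigma$, and for every $\eta\in\R^N$ if
$\zs\notin\Sigma$.
\end{lem}
\begin{proof}
If $\zs\notin\Sigma$, then $d(z_+,z_-)=(1+o(1))|z_+-z_-|$, and the parallelogram law
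gives $z_++z_--2z=o(t)$.

Let $\zs\in\Sigma$ and $\eta\in K(\zs)$. Moving the points by $o(t)$, we may assume
that they lie in $\Om$. Take paths $\sigma_\pm:[0,1]\to\Om$ from $z$ to $z_\pm$ with
speed at most $t+o(t)$, and fix $\theta>0$. For small $t$ the paths
$\sigma_\pm(s)+\theta t(1-s)\eta$ lie in $\Om$ and join a common point to $z_\pm$.
By the Cauchy--Schwarz inequality,
\begin{align*}
\tfrac12d(z_+,z_-)^2&\le\sum_\pm\int_0^1|\dot\sigma_\pm-\theta t\eta|^2ds\\
&\le2t^2+o(t^2)-2\theta t\,\eta\cdot(z_++z_--2z)+2\theta^2t^2|\eta|^2.
\end{align*}
Thus $\limsup t^{-1}\eta\cdot(z_++z_--2z)\le\theta|\eta|^2$, and $\theta$ is
arbitrary.
\end{proof}

\begin{proof}[Proof of Theorem \ref{contact}]
Let $\ell$ be the sum of the Lipschitz constants of $u$ and $v$. Fix $\ep>0$, take
$B$ as in (A2), and define
\[
\Phi(r):=\max_{z\in X}\big(M_{re^{B(z)}}u(z)-m_{re^{B(z)}}v(z)\big).
\]
The maximum exists by compactness, and $\Phi(0)=\max(u-v)$. The function $\Phi$ is
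Lipschitz and non-decreasing. By Lemma \ref{convex}, applied to $u$ and $-v$,
$\Phi(r)+Cr^2$ is convex near $0$ for some $C$. Hence, with $\mu=\Phi'(0^+)\ge0$,
\begin{equation}\label{Phi}
\Phi(r')-\Phi(r)=(\mu+o(1))(r'-r)\qquad\text{as }r,r'\to0.
\end{equation}

Let $z=z(r)$ realize $\Phi(r)$, and put $t=re^{B(z)}$. We work along a sequence
$r\to0$ for which $z\to\zs$. Since $\Phi(r)\le(u-v)(z)+\ell t+o(t)$, the point $\zs$
is a maximum point of $u-v$, and
\begin{equation}\label{mu}
\mu\le\ell e^{B(\zs)}.
\end{equation}
Choose $x_\pm$ with $\delta_z(z,x_\pm)\le2t$, $u(x_+)=M_{2t}u(z)$ and
$v(x_-)=m_{2t}v(z)$. Adding the inequalities \eqref{three} for $u$ and $-v$ we get
\begin{equation}\label{sum}
t^2(f-h)(\zs)+o(t^2)\le\big(u(x_+)-v(z)\big)+\big(u(z)-v(x_-)\big)-2\Phi(r).
\end{equation}

Let $z_\pm$ be the midpoint of a $\delta_z$-geodesic from $z$ to $x_\pm$. Along this
geodesic,
\[
w_{z_\pm}=w_z\exp\big(b(z)\cdot(z_\pm-z)+o(t)\big).
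\]
Therefore both $z$ and $x_\pm$ are at $\delta_{z_\pm}$-distance at most
$r_\pm e^{B(z_\pm)}$ from $z_\pm$, where
\[
r_\pm=r+r\,q\cdot(z_\pm-z)+o(r^2),\qquad q:=b(\zs)-DB(\zs).
\]
The two brackets in \eqref{sum} are thus at most $\Phi(r_+)$ and $\Phi(r_-)$. Since
$r_\pm-r=O(r^2)$, \eqref{Phi} yields
\begin{equation}\label{err}
t^2(f-h)(\zs)\le\mu r\,q\cdot(z_++z_--2z)+o(t^2).
\end{equation}

\textbf{Claim.} \emph{If $\mu>0$, then $d(z_+,z_-)\ge2t+o(t)$.}

Indeed, \eqref{sum} and $(u-v)(z)\le\Phi(0)$ give
$u(x_+)-v(x_-)\ge\Phi(0)+2\mu r+o(r)$. On the other hand, using as center the
midpoint of a $d$-geodesic from $x_-$ to $x_+$,
\[
u(x_+)-v(x_-)\le\Phi\big(\tfrac12e^{-B(z)}d(x_+,x_-)+o(r)\big)
=\Phi(0)+\tfrac\mu2e^{-B(z)}d(x_+,x_-)+o(r).
\]
Hence $d(x_+,x_-)\ge4t+o(t)$. As $d(x_\pm,z_\pm)\le t+o(t)$, the claim follows.

If $\mu>0$, Lemma \ref{bend} and (A2) now give
$q\cdot(z_++z_--2z)\le2\ep t+o(t)$. By \eqref{mu} and \eqref{err} we obtain
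$(f-h)(\zs)\le2\ep\ell$. If $\mu=0$, this follows directly from \eqref{err}. Since
$\ep$ is arbitrary and the set of maximum points of $u-v$ is compact, the theorem is
proved.
\end{proof}

\begin{cor}\label{comp}
Let $c\le-c_0<0$. If $u$ is a subsolution of $Lu+cu=g_1$ and $v$ is a supersolution
of $Lv+cv=g_2$, then $u-v\le c_0^{-1}\max(g_2-g_1)^+$.
\end{cor}
\begin{proof}
At some maximum point of $u-v$ we have $g_1-cu\le g_2-cv$.
\end{proof}

\subsection{The threshold $\lams$}

\begin{thm}[Maximum Principle]\label{MP}
If $\lam<\lams$, every subsolution of $Lu+(c+\lam)u=0$ is non-positive.
\end{thm}
\begin{proof}
There are $\tau>\lam$ and a positive supersolution $v$ of $Lv+(c+\tau)v=0$. Both $u$
and $v$ are continuous, by Theorem \ref{lip}. Suppose $\theta:=\max(u/v)>0$. Then
$\max(u-\theta v)=0$, and Theorem \ref{contact} gives a point where $u=\theta v>0$
and $-(c+\lam)u\le-(c+\tau)\theta v$. This contradicts $\lam<\tau$.
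\end{proof}

Using the constant $1$ as a supersolution and as a subsolution, we find
\begin{equation}\label{bounds}
-\max c\le\lams\le-\min c.
\end{equation}

\section{Existence results}
We first treat the case $c<0$, by means of the tug-of-war type operator
\[
S_ru:=r^{-2}(M_ru+m_ru-2u)
\]
and the method of Barles and Souganidis \cite{bs}.

\begin{thm}\label{proper}
If $c\le-c_0<0$, then $Lu+cu=g$ has a unique solution, and
$|u|_\infty\le|g|_\infty/c_0$.
\end{thm}
\begin{proof}
We first show that, if $\vp=\gamma(d_\xi(z,\cdot))$ is admissible at $\xs$, then
\begin{equation}\label{cons}
\limsup_{x\to\xs,\ r\to0}S_r\vp(x)\le L^+\vp(\xs).
\end{equation}
Put $t=d_\xi(z,x)$ and $a=e^{-\xi\cdot x}$. We have
$e^{-\xi\cdot y}=a\,w_x(y)e^{(b(x)-\xi)\cdot(y-x)}$. Hence a path starting at $x$
with $\delta_x$-length $r$ has $d_\xi$-length between $l_-$ and $l_+$, and a shorter
one has $d_\xi$-length at most $l_+$, where
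\[
l_\pm=ar\pm\tfrac12a|b(x)-\xi|r^2\pm Cr^3.
\]
Thus $M_r\vp(x)\le\gamma(t+l_+)$. Following a $d_\xi$-geodesic towards $z$ we get
$m_r\vp(x)\le\gamma(t-l_-)$. This is also true if the geodesic reaches $z$ too
early, for then $\xs=z$ and $0$ is a local minimum of $\gamma$. Taylor's formula
gives \eqref{cons}.

The map $u\mapsto(M_ru+m_ru-r^2g)/(2-r^2c)$ is a contraction of the space of bounded
functions on $X$. Its fixed point $u_r$ satisfies $S_ru_r+cu_r=g$ and
$|u_r|\le|g|_\infty/c_0$. Let $u^*(x)$ and $u_*(x)$ be the upper and the lower limit
of $u_r(y)$ as $r\to0$ and $y\to x$.

Suppose that $u^*-\vp$ has a local maximum at $\xs$, where $\vp$ is admissible, and
take $\psi$ and $W$ from Lemma \ref{loc}. Along a suitable sequence $r\to0$ there are
points $x_r$ which maximize $u_r-\psi$ over $\overline W$ up to an error $r^3$, with
$x_r\to x^*\in W$ and $u_r(x_r)\to\psi(x^*)$. Then $S_ru_r(x_r)\le S_r\psi(x_r)+2r$,
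and by \eqref{cons}
\[
g(x^*)-c(x^*)\psi(x^*)\le L^+\psi(x^*)\le L^+\vp(\xs)+\ep.
\]
Letting $\ep\to0$, we see that $u^*$ is a subsolution. In the same way $u_*$ is a
supersolution. Corollary \ref{comp} gives $u^*=u_*$, and also uniqueness.
\end{proof}

Given $k>|c|_\infty$, let $Tf$ be the solution of $Lu+(c-k)u=-f$. The map
$T:C(X)\to C(X)$ is continuous and order preserving by Corollary \ref{comp}, and
compact by Theorem \ref{lip}.

\begin{thm}[Principal eigenfunctions]\label{eigen}
The equation $L\phi+(c+\lams)\phi=0$ has a positive solution, and every positive
solution satisfies \eqref{loglip}. No other $\lam$ has a positive eigenfunction, no
$\lam<\lams$ is an eigenvalue, and the maximum principle fails for every
$\lam\ge\lams$.
\end{thm}
\begin{proof}
Fix $x_0\in X$ and let $\kappa$ be the constant of Proposition \ref{harnack} for the
coefficient $c-k$. The set
\[
\mathcal K=\{f\in C(X)\;|\;f(x_0)=1,\ 0\le f(z)\le e^{\kappa d(x,z)}f(x)
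\ \ \forall x,z\in X\}
\]
is non-empty, convex and compact. If $f\in\mathcal K$, then $Tf$ is non-negative, is
not identically zero, and is a supersolution of $Lu+(c-k)u=0$. By Proposition
\ref{harnack}, $f\mapsto Tf/Tf(x_0)$ maps $\mathcal K$ continuously into itself.
Schauder's theorem gives $\phi\in\mathcal K$ and $\theta>0$ with $T\phi=\theta\phi$.
So $\phi$ is a positive eigenfunction for the value $\theta^{-1}-k$.

If $\lam$ has a positive eigenfunction, then $\lam\le\lams$ by \eqref{lams} and
$\lam\ge\lams$ by Theorem \ref{MP}. Hence $\theta^{-1}-k=\lams$. For $\lam\ge\lams$,
$\phi$ is a positive subsolution. For $\lam<\lams$, Theorem \ref{MP} applied to
$\pm u$ shows that there is no eigenfunction $u$. Finally
$c+\lams\ge-\operatorname{osc}c$ by \eqref{bounds}, so \eqref{loglip} follows from
Proposition \ref{harnack}.
\end{proof}

\begin{lem}\label{between}
Let $\lam\in\R$. If $\underline u\le\overline u$ are a subsolution and a
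supersolution of \eqref{P}, there is a solution between them.
\end{lem}
\begin{proof}
Take $k>|c|_\infty+|\lam|$. By Corollary \ref{comp}, the map
$u\mapsto T((k+\lam)u-g)$ preserves
$\{u\in C(X)\,|\,\underline u\le u\le\overline u\}$. Apply Schauder's theorem.
\end{proof}

\begin{thm}\label{solv}
If $\lam<\lams$, problem \eqref{P} has a solution for every $g\in C(X)$. If $g\le0$
and $g\not\equiv0$, every solution is positive. If $g<0$ or $g>0$, the solution is
unique.
\end{thm}
\begin{proof}
For large $A$, the functions $-A\phi$ and $A\phi$ are a subsolution and a
supersolution, so Lemma \ref{between} applies. Positivity follows from Theorem
\ref{MP}, applied to $-u$, and from Proposition \ref{harnack}. Let $g<0$ and let
$u,v$ be solutions with $\theta=\max(u/v)>1$. Theorem \ref{contact}, applied to $u$
and $\theta v$, gives a point where $g\le\theta g$, which is false. The case $g>0$
follows by changing signs.
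\end{proof}

\section{Viscosity solutions and approximation by smooth domains}
Let $\Om$ be of class $C^1$, with exterior normal $n$. Then (A1) and (A2) hold and
$X=\Oms$. We recall the definition used in \cite{p}. An upper semicontinuous function
$u$ is a \emph{viscosity subsolution} of the Neumann problem for $Lu+cu=g$ if:
\begin{itemize}
\item $L\vp(x)+c(x)u(x)\ge g(x)$ whenever $\vp\in C^2(\Oms)$, $u-\vp$ has a local
maximum at $x$, $D\vp(x)\ne0$, and either $x\in\Om$ or $D\vp(x)\cdot n(x)>0$;
\item $cu\ge g$ at the points of $\Om$ near which $u$ is constant.
\end{itemize}
Viscosity supersolutions are defined symmetrically.

\begin{thm}\label{equiv}
Let $\Om$ be of class $C^1$. Every subsolution is a viscosity subsolution. The
converse holds if, uniformly for $x\in\partial\Om$ and $y\in\Oms$,
\begin{equation}\label{ext}
\langle y-x,n(x)\rangle\le o(|y-x|^{3/2})\qquad\text{as }|y-x|\to0.
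\end{equation}
In particular, Theorems \ref{MP}, \ref{eigen} and \ref{solv} hold for viscosity
solutions, and for every continuous $b$, if $\Om$ is of class $C^{1,\alpha}$ with
$\alpha>1/2$, or convex and of class $C^1$.
\end{thm}
\begin{proof}
In a $C^1$ domain $d(x,y)=(1+o(1))|x-y|$ as $|x-y|\to0$. A path $\sigma$ from $x$ to
$y$ of length $l=(1+o(1))|x-y|$ has barycenter $(x+y)/2+o(l)$, so that
\begin{equation}\label{bary}
\int_\sigma e^{-\xi\cdot\sigma}ds=l\,e^{-\xi\cdot(x+y)/2}+o(l^2).
\end{equation}
By \eqref{dxi} this applies to the geodesics of both $d$ and $d_\xi$. Hence,
uniformly for bounded $\xi$,
\begin{equation}\label{mid}
d_\xi(x,y)=d(x,y)e^{-\xi\cdot(x+y)/2}+o(|x-y|^2).
\end{equation}

\textbf{Step 1.} \emph{Subsolutions are viscosity subsolutions.}
Let $u$ be a subsolution and $f=g-cu$. If $u$ is constant near $x$, testing with
$\theta d(x,\cdot)^2$ and letting $\theta\to0$ gives $f(x)\le0$.

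Now let $\vp\in C^2$ touch $u$ from above at $x_0$, with $p=D\vp(x_0)\ne0$, and
$p\cdot n(x_0)>0$ if $x_0\in\partial\Om$. Put $e=p/|p|$, $b_0=b(x_0)$ and $z=x_0-se$
with $s>0$ small. Then $z\in\Om$, $d(z,x_0)=s$, and by \eqref{mid}
\[
t:=\delta_z(z,x_0)=s-\tfrac12s^2\,b_0\cdot e+o(s^2).
\]
Let $x$ realize $M_{2t}u(z)$. Since $M_tu(z)\ge\vp(x_0)$, \eqref{three} gives
\begin{equation}\label{step1}
\vp(x)-2\vp(x_0)+\vp(z)\ge s^2f(x_0)+o(s^2).
\end{equation}
Thus $e\cdot(x-z)\ge2s-O(s^2)$, while $|x-z|\le2s+O(s^2)$. It follows that
$x=x_0+se+o(s)$. Then \eqref{mid} and $\delta_z(z,x)\le2t$ give
$|x-z|\le2s+s^2b_0\cdot e+o(s^2)$, so that $p\cdot(x+z-2x_0)\le s^2b_0\cdot p+o(s^2)$.
By Taylor's formula the left-hand side of \eqref{step1} is at most
$s^2L\vp(x_0)+o(s^2)$. Hence $L\vp(x_0)\ge f(x_0)$.

\textbf{Step 2.} \emph{A consequence of \eqref{ext}.}
For small $r$ choose $\tau=\tau(r)$ with $r^2=o(\tau)$ and $\tau=o(r^{3/2})$, so
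large that the left-hand side of \eqref{ext} is at most $\tau/4$ when $|y-x|\le4r$.
For each $y\in\Oms$ there is $y^*\in\Om$ such that $|y^*-y|\le\tau$ and
\begin{equation}\label{see}
\langle x-y^*,n(x)\rangle\ge\tau/4\qquad\forall x\in\partial\Om\cap B(y,4r).
\end{equation}
Indeed, take $y^*=y-\tau n(x_0)$ for some $x_0\in\partial\Om\cap B(y,4r)$, or $y^*=y$
if there is no such point. By \eqref{see}, a ray from $y^*$ cannot re-enter $\Oms$
within $B(y,4r)$. So $y^*$ is joined to each point of $\Oms\cap B(y,4r)$ by a segment
in $\Oms$.

Let $x,y\in\Oms$ with $|x-y|=r$, and put $m=((x+y^*)/2)^*$. This point is within
$2\tau$ of $(x+y)/2$. Hence the broken line through $x,m,y$ lies in $\Oms$ and has
length at most $\sqrt{r^2+16\tau^2}=r+o(r^2)$. By \eqref{bary} and \eqref{mid}, with
$E(x,y):=|x-y|e^{-\xi\cdot(x+y)/2}$,
\begin{equation}\label{E}
d_\xi(x,y)=E(x,y)+o(r^2),\qquad d_\xi(x,m)+d_\xi(m,y)\le d_\xi(x,y)+o(r^2).
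\end{equation}

\textbf{Step 3.} \emph{The converse, away from the vertex.}
Let $u$ be a viscosity subsolution. Let $\vp=\gamma(d_\xi(z,\cdot))$ touch $u$ from
above at $\xs$, with $t=d_\xi(z,\xs)>0$ and $\gamma'(t)>0$. Take $y$ on a
$d_\xi$-geodesic from $z$ to $\xs$ with $|y-\xs|=r$. Let $m$ be the point of Step 2
for the pair $\xs,y$. Fix $\ep>0$ and set
\[
\rho(x)=E(x,m)-E(\xs,m),\qquad\psi=\gamma(t+\rho)+\ep\rho^2,
\]
\[
W=\{x\in\Oms\;|\;r/4\le|x-m|\le3r/4\}.
\]
For $x\in W$, \eqref{E} gives
\[
d_\xi(z,x)\le d_\xi(z,y)+d_\xi(y,m)+d_\xi(m,x)\le t+\rho(x)+o(r^2).
\]
Thus $u-\psi\le o(r^2)-\ep\rho^2$ on $W$, while $(u-\psi)(\xs)=0$. On the two spheres
bounding $W$, $|\rho|$ is comparable to $r$. So for small $r$ the maximum of $u-\psi$
over $W$ is attained at a point $x_r$ off these spheres. Moreover $u(x_r)\to u(\xs)$,
by upper semicontinuity and $u(x_r)\ge\psi(x_r)$. We compute
\begin{gather*}
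D\rho=e^{-\xi\cdot(x+m)/2}\Big(\frac{x-m}{|x-m|}-\frac{|x-m|}2\,\xi\Big),\\
|D\rho|^2=e^{-\xi\cdot(x+m)}\big(1-\xi\cdot(x-m)+\tfrac14|\xi|^2|x-m|^2\big).
\end{gather*}
By \eqref{see} and $r^2=o(\tau)$, we have $D\psi\cdot n>0$ on $W\cap\partial\Om$. On
$W$ we also have $|D\rho|=a+O(r)$, with $a=e^{-\xi\cdot\xs}$, and
$\di\rho=D\rho\cdot D\log|D\rho|=-\xi\cdot D\rho+O(r)$. Therefore
\[
g(x_r)-c(x_r)u(x_r)\le L\psi(x_r)\le L^+\vp(\xs)+2\ep a^2+o(1).
\]
Let $r\to0$ and then $\ep\to0$.

\textbf{Step 4.} \emph{The converse, at the vertex.}
We argue as in \cite{bd,p}. Let $\vp$ be admissible at its vertex $\xs$ and touch $u$
from above there. If $u$ is constant near $\xs$, then $cu\ge g$ at $\xs$ by
continuity, and we are done. Otherwise fix $k>L^+\vp(\xs)$. By \eqref{dxi},
$u-\frac k2d(\xs,\cdot)^2$ has a strict local maximum at $\xs$. There are
$y_j,y_j'\to\xs$ with $u(y_j')>u(y_j)+\frac k2d(y_j,y_j')^2$, for otherwise $u$ would
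be constant along the paths near $\xs$. Let $x_j$ maximize
$u-\frac k2d(y_j,\cdot)^2$ over a fixed small closed ball around $\xs$. Then
$x_j\ne y_j$, $x_j\to\xs$ and $u(x_j)\to u(\xs)$. Applying Step 3 at $x_j$ and passing
to the limit, we get $k+c(\xs)u(\xs)\ge g(\xs)$. Let $k\to L^+\vp(\xs)$.
\end{proof}

Step 1 is local. Hence, in any domain, our solutions are viscosity solutions in $\Om$
and satisfy the Neumann condition in the viscosity sense on
$\partial\Om\setminus\Sigma$.

We return to a general domain satisfying (A1) and (A2), with $c\in C(\Oms)$.

\begin{thm}\label{approx}
Let $\Om_j\Subset\Om$ be domains of class $C^2$, with geodesic distances $d^j$, such
that
\[
\sup_{\Om_j\times\Om_j}(d^j-d)\to0,\qquad\sup_{x\in X}d(x,\Om_j)\to0.
\]
Then the principal eigenvalues $\lams_j$ of $\Om_j$, in the sense of \cite{p},
converge to $\lams$.
\end{thm}
\begin{proof}
Cut a $d_\xi$-geodesic into $k$ equal pieces and move the division points to nearest
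points of $\Oms_j$. By \eqref{dxi} we get
$d_\xi\le d^j_\xi\le(1+C/k)d_\xi+o(1)$ on $\Oms_j\times\Oms_j$ as $j\to\infty$. Thus
$d_\xi^j-d_\xi\to0$ uniformly.

Let $\phi_j$ be positive eigenfunctions in $\Om_j$ with maximum $1$. By Theorem
\ref{equiv}, \eqref{bounds} and \eqref{loglip} apply to them. By the Arzel\`a--Ascoli
argument, every subsequence has a further subsequence along which $\lams_j\to\lam$ and
$\sup_{\Om_j}|\phi_j-\phi|\to0$, with $\phi\in C(X)$ positive.

Let $\phi-\vp$ have a local maximum at $\xs$, where $\vp$ is admissible, and take
$\psi$ and $W$ from Lemma \ref{loc}. Let $\psi_j$ be the cone of $\Oms_j$ with the
same $\xi$ and $\gamma$ as $\psi$, and with the vertex moved to a nearest point of
$\Oms_j$. Then $\psi_j-\psi\to0$ uniformly. For large $j$, $\phi_j-\psi_j$ has a local
maximum at a point of $W\cap\Oms_j$, and $\psi_j$ is admissible there. Letting
$j\to\infty$ and then $\ep\to0$ in the corresponding inequality, we find that $\phi$
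is a subsolution of $L\phi+(c+\lam)\phi=0$. Likewise it is a supersolution. By Theorem
\ref{eigen}, $\lam=\lams$.
\end{proof}

\section{Some counterexamples}
We shall verify Definition \ref{def} by exhibiting a path of steepest ascent. The
following lemma does not use (A2).

\begin{lem}\label{path}
Let $x\in X$, $p\ge0$ and $q,\omega\in\R$. Suppose that
$u(y)\ge u(x)-(p+o(1))d(x,y)$ as $y\to x$. Suppose also that a path $\sigma$ in $X$,
with $\sigma(0)=x$ and speed at most $1$, satisfies
\[
u(\sigma(\tau))\ge u(x)+p\tau+\tfrac12q\tau^2+o(\tau^2),\qquad
b(x)\cdot(\sigma(\tau)-x)\ge\omega\tau+o(\tau).
\]
If $\vp$ is admissible at $x$ and $u-\vp$ has a local maximum at $x$, then
$L^+\vp(x)\ge q+\omega p$.
\end{lem}
\begin{proof}
We have $a\gamma'(t)\le p$. This is trivial if $t=0$, and follows by moving towards
the vertex if $t>0$. Moreover,
\[
d_\xi(z,\sigma(\tau))\le t+\int_0^\tau e^{-\xi\cdot\sigma}
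\le t+a\tau+\tfrac12a\big(|b(x)-\xi|-\omega\big)\tau^2+o(\tau^2).
\]
Apply $\gamma$ and compare with $u(\sigma(\tau))$. The first order terms give
$a\gamma'(t)=p$, and the second order terms give the assertion.
\end{proof}

\subsection{The principal eigenvalue is not simple}

\begin{thm}\label{nonsimple}
Let $N\ge2$, $k\ge2$ and $b=0$. There are a bounded $C^\infty$ domain
$\Om\subset\R^N$, a function $c\in C^\infty(\R^N)$ and points $y_1,\dots,y_k\in\Om$
with the following property. Whenever $1\le|t_i|\le2$ for $i=1,\dots,k$, there is a
viscosity eigenfunction $\phi$ for $\lams$ with $\phi(y_i)=t_i$ for all $i$. If all
the $t_i$ are positive, $\phi$ can be taken positive.
\end{thm}
\begin{proof}
Let $U\in C^\infty(\R)$ be non-decreasing, with $U=1$ on $(-\infty,-2]$, $U(s)=3+s$ on
$[-1,1]$ and $U=5$ on $[2,\infty)$. Put $c(x)=-U''(x_N)/U(x_N)$. Take cylinders
$Z_i=\{|x'-p_i|<1,\ |x_N|<3\}$ at mutual distance greater than $20$, and put
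$y_i=(p_i,-2)$. We obtain a smooth domain $\Om\supset\bigcup Z_i$ by closing each end
of each cylinder with its own cap, and joining the cylinders by corridors contained in
$\{|x_N|<1/2\}$.

Let $T_i^+$ and $T_i^-$ be the two components of $\overline Z_i\cap\{|x_N|=1\}$,
labelled so that the values $v_i^\pm$ of $t_iU(x_N)$ on them satisfy
$v_i^+-v_i^-=2|t_i|$. On $\Oms\cap\{|x_N|<1\}$ define
\[
\underline u=\max_i\big(v_i^+-|t_i|\,d(\cdot,T_i^+)\big),\qquad
\overline u=\min_i\big(v_i^-+|t_i|\,d(\cdot,T_i^-)\big).
\]
Since $|t_iU|\le10$ and the cylinders are more than $20$ apart, both functions equal
$t_iU(x_N)$ on $\overline Z_i\cap\{|x_N|<1\}$. We extend them by this formula to the
rest of $\overline Z_i$ and to its caps. For all $i,j$ and $x$,
\[
v_i^+-v_j^-\le|t_i|\,d(x,T_i^+)+|t_j|\,d(x,T_j^-),
\]
because $d(T_i^+,T_i^-)=2$ and $d(T_i^+,T_j^-)>20$ for $i\ne j$. Thus
$\underline u\le\overline u$.

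We check by Lemma \ref{path} that $\underline u$ is a subsolution of $\di u+cu=0$. If
$|x_N|<1$, then $c(x)=0$. We use a geodesic towards $T_i^+$, for an index $i$
realizing the maximum, with $p=|t_i|$ and $q=0$. If $1\le|x_N|\le2$, we use the
vertical segment along which $t_iU$ is non-decreasing, with $p=|t_i|U'(x_N)$ and
$q=t_iU''(x_N)=-c\,\underline u$. If $|x_N|>2$, then $c=0$ and $\underline u$ is
locally constant. In the same way $\overline u$ is a supersolution.

Lemma \ref{between} gives a solution $\phi$ with $\phi=t_iU(x_N)$ on $Z_i$. It is a
viscosity solution by Theorem \ref{equiv}. If all the $t_i$ are positive, then
$\overline u>0$, and we may replace $\underline u$ by $\max\{\underline u,0\}$. Then
$\phi>0$ by Proposition \ref{harnack}. In particular $\lams=0$, by Theorem
\ref{eigen}.
\end{proof}

\subsection{The assumptions cannot be omitted}

\begin{rem}
Without (A1) there may be no bounded positive eigenfunction. Suppose that $X$ is
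unbounded and has compact closed balls, as for a spiral corridor of infinite length.
Let $b=0$ and $c=-\operatorname{dist}(\cdot,\partial\Om)$, and let $\phi$ be a
bounded, positive, continuous eigenfunction for $\lam$. Since $b=0$, \eqref{conv1}
holds for all $t>0$ and reads $\gamma''(t)\ge f(x)$.

If $\lam\le0$, then $t\mapsto M_t\phi(z)$ is convex, non-decreasing and bounded on
$[0,\infty)$ for each $z$. So $\phi$ is constant and $c\equiv-\lam$, which is false.
If $\lam>0$, the set $\{c>-\lam/2\}$ contains balls of any radius. For suitable $z$,
the positive function $y(t)=m_t\phi(z)$ then satisfies $y''+\lam y/2\le0$ in the
viscosity sense on an arbitrarily long interval. Comparison with a sine function shows
that this is impossible.
\end{rem}

\begin{prop}
There are a domain $\Om\subset\R^3$ satisfying {\rm(A1)} and smooth $b$, $c$ such
that $\lams>0$ and yet $Lu+cu=0$ has a positive subsolution. Thus Theorem \ref{MP} is
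false without {\rm(A2)}.
\end{prop}
\begin{proof}
We use coordinates $(h,\theta,s)$ given by
$x=((1+h)\cos\theta,(1+h)\sin\theta,s/\sqrt2)$. The helices
$\theta\pm s/\sqrt2=\mathrm{const}$ at height $h\ge0$, parametrized by $s$, have speed
$\sqrt{(1+(1+h)^2)/2}\ge1+h/2$. Put
\[
b=\tfrac1{20}(-x_2,x_1,0),\qquad c=-\cos s-\sin^2s,\qquad
\omega=\tfrac1{20\sqrt2},\qquad\alpha=\tfrac\omega{10}.
\]
Let $U_\pm>0$ satisfy $(\log U_\pm)'=(1\pm\alpha\cos s)\sin s$. On $[0,\pi]$ these
functions are increasing, and
\begin{equation}\label{ode}
\pm\frac{U_\pm''\pm\omega U_\pm'+cU_\pm}{U_\pm}
\ge\alpha-5\alpha\sin^2s+\tfrac\omega2\sin s\ge\alpha.
\end{equation}

\emph{The domain.} Let $h_j=2^{-j}$ for $j\ge j_0$, with $j_0$ large. On $\{h=h_j\}$
draw the helices $\theta\pm s/\sqrt2\in2\pi4^{-j}\mathbb Z$. Let $G_j$ be the graph
whose edges are the arcs between consecutive crossings which lie in
$\{3h_j\le s\le\pi-3h_j\}$. They have a common length $l_j$, comparable to $h_j^2$.
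Each vertex of $G_j$ lies radially above a vertex of $G_{j+1}$. Join each vertex by a
radial segment to its foot $y$ on $\{h=0\}$. Let $C_y$ be the union of the open balls
of radius $h^4$ centered at the points of height $h>0$ of the longest segment over
$y$. Thicken each edge of $G_j$ to an open tube of radius $h_j^5$.

Let $\Om$ be the union of these columns and tubes. The columns are disjoint. A tube
meets only the two columns at its ends, and it meets other tubes only inside them. The
set $\Om$ is connected, and each of its points with $h\le h_j$ is at geodesic distance
$O(h_j)$ from $G_j$. Hence (A1) holds.

\emph{The subsolution.} Let $d_y$ be the geodesic distance from $y$ within the union
of $C_y$ and the tubes attached to it, and put
\[
\rho_y=s(y)-d_y+\tfrac1{10}d_y^2.
\]
In a tube of $G_j$ joining $C_y$ to $C_{y'}$, at arc length $\tau$ from the axis of
$C_y$, we have $d_y=h_j+\tau+O(h_j^4)$. Also $|s(y)-s(y')|\le l_j(1-h_j/3)$. So, in
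the part of the tube within $2h_j^4$ of the axis of $C_{y'}$,
\[
\rho_y-\rho_{y'}\le-\tfrac13l_jh_j+\tfrac1{10}(2l_jh_j+l_j^2)+O(h_j^4)<0.
\]
We may therefore define $\rho=\rho_y$ in $C_y$, and $\rho=\max\{\rho_y,\rho_{y'}\}$ in
the tube. This function is locally $1$-Lipschitz in $\Om$, so it extends to a
$1$-Lipschitz function on $X$. It satisfies $0\le\rho\le\pi$ and $\rho=s+O(h)$.

Let $u=U_+(\rho)$, and let an admissible cone $\vp$ touch $u$ from above at $x$. We
claim that
\begin{equation}\label{claim}
L^+\vp(x)\ge(U_+''+\omega U_+')(\rho(x))-Ch_{j_0}.
\end{equation}
Suppose $h(x)>0$, and choose $y$ with $\rho(x)=\rho_y(x)$. Near $x$, the domain
consists only of $C_y$ and its tubes, and $\rho\ge\rho_y$. Apply Lemma \ref{path} along
a path on which $d_y$ decreases at unit rate. With $\nu=1-d_y(x)/5$ we have
$p=\nu U_+'$ and $q=\nu^2U_+''+U_+'/5$. Since $|b|\le1/10$, we get
$L^+\vp(x)\ge\nu^2U_+''+U_+'/10$, which implies \eqref{claim}.

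Suppose $h(x)=0$ and $s(x)<\pi$. Then $x$ is a limit of vertices of $G_j$. The helices
leaving these vertices with $s$ and $\theta$ increasing converge, along a subsequence,
to a path $\sigma$ in $X$ of speed at most $1$. On it $\rho=s(x)+\tau$ and
$b\cdot\dot\sigma=\omega$. Lemma \ref{path}, with $p=U_+'$ and $q=U_+''$, gives
\eqref{claim}. If $h(x)=0$ and $s(x)=\pi$, use the constant path with $p=q=0$, and note
that $U_+'(\pi)=0>U_+''(\pi)$.

By \eqref{ode} and \eqref{claim}, for $j_0$ large $u$ is a positive subsolution of
$Lu+cu=0$.

\emph{The supersolution.} Define $\widetilde\rho$ in the same way from the functions
$s(y)+d_y-d_y^2/10$, with minima in place of maxima, and let $v=U_-(\widetilde\rho)$.
The previous argument applies to $-v$. On $\{h=0\}$ we now follow the helices with $s$
decreasing and $\theta$ increasing, and we use the constant path at $s=0$. For
admissible cones touching $-v$ from above we obtain
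$L^+\vp\ge-(U_-''-\omega U_-')(\widetilde\rho)-Ch_{j_0}$. By \eqref{ode}, $v$ is a
positive supersolution of $Lv+(c+\alpha/2)v=0$. Hence $\lams\ge\alpha/2$.
\end{proof}

\end{document}
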